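# On the Identity Problem for Semigroups with Short Defining Relations

Claude

*Autonomous unpublished manuscript*

## Introduction

Consider a semigroup with a finite alphabet and defining relations

$$A_1=B_1,\quad A_2=B_2,\quad\dots,\quad A_m=B_m. \tag{1}$$

Two words are *equal* in this semigroup if one can be reached from the other by finitely many replacements of a subword $A_i$ by $B_i$, or of $B_i$ by $A_i$. The *identity problem*, or word problem, asks for an algorithm that recognises equal words. The *length* of the system (1) is the total number of letters in the words $A_1,B_1,\dots,A_m,B_m$. We are concerned with how short a system with unsolvable identity problem can be.

A. A. Markov [5] and E. L. Post [10] proved in 1947 that such systems exist. In 1956–58, D. Scott [11] and G. S. Tseitin [12] gave examples with seven short relations. Tseitin proved that the identity problem is unsolvable for the system

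$$ac=ca,\quad ad=da,\quad bc=cb,\quad bd=db,\quad eca=ce,\quad edb=de,\quad cca=ccae,$$

which has length 33.

Later work lowered the number of relations. G. S. Makanin [4] found an example with five relations, of length 60. Yu. V. Matiyasevich [6] found one with three relations, of which one has several hundred letters. An example with two relations appears in the recent preprint [13]. In length, however, Tseitin's example is recorded as the best known in the survey of C.-F. Nyberg-Brodda [8, §1.3], and we know of no later improvement. An account of that example is given in [9].

In the present work it is proved that the identity problem is unsolvable in the semigroup $\Pi$ with three generators $a,c,t$ and four relations

$$ttc=ca,\qquad tatctt=c,\qquad acta=ct, \tag{2}$$

$$accc=ccc. \tag{3}$$

**This system has length 25.** Moreover, the identity problem of every finitely presented group reduces to that of $\Pi$. We do not determine whether 25 is the least possible length.

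The general plan is Tseitin's. The relators of an arbitrary group are recorded in the input word, and one relation allows a letter to appear and disappear at marked places of this record. In Tseitin's system, four commutation relations and two copying relations are used to read the record. Here they are replaced by the three relations (2), which make the record act by automorphisms on a free group of rank three.

In Chapter 1 we construct the automorphisms that are needed. In Section 2.1 we show that they can be carried out in $\Pi$, where no inverse letters are available. In Section 2.2 we deduce the unsolvability of the identity problem.

Besides elementary facts on free groups, we use three known theorems.

**A** (Higman–Neumann–Neumann; see [3, Ch. IV, §2]). If $\gamma$ is an automorphism of a subgroup $K$ of a group $F$, then $F$ embeds naturally in $\langle F,c\mid c^{-1}vc=v^\gamma\ (v\in K)\rangle$.

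**B** (Levin [2]; see also [3, Ch. V, §10]). Every countable group embeds in a quotient of the free product of two cyclic groups of order 3.

**C** (Novikov [7], Boone [1]). There is a finitely presented group with unsolvable identity problem.

Automorphisms act on the right, so that $\varphi\psi$ means first $\varphi$, then $\psi$. We write $v^g=g^{-1}vg$, and say that $g$ *inverts* $v$ if $v^g=v^{-1}$.

# Chapter 1. Automorphisms defined by the relations

## 1.1. Construction of programs

Let $F$ be the free group on $a,t$. Let $K$ be its subgroup of index 2 consisting of the elements with even exponent sum in $t$. Put

$$z=tt,\qquad y=t^{-1}at,\qquad b=tat=zy.$$

The Schreier transversals $\{1,t^{-1}\}$ and $\{1,t\}$ give the free bases $\{a,y,z\}$ and $\{a,tat^{-1},z\}$ of $K$. Hence $\{a,b,z\}$ is also a basis, and the formulas

$$z^\gamma=a,\qquad b^\gamma=z^{-1},\qquad a^\gamma=ta^{-1}t^{-1} \tag{4}$$

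define an automorphism $\gamma$ of $K$.

Let $H$ be the *group* with generators $a,c,t$ and relations (2); relation (3) is not included. The relations (2) say that $s^c=s^\gamma$ for $s=z,b,a$. By Theorem A, $F$ is a subgroup of $H$. The subgroup $K$ is normalised by $F$ and by $c$, so it is normal in $H$. Thus every word $Q$ *induces* an automorphism $v\mapsto v^Q$ of $K$.

We write an automorphism $\varphi$ of $K$ as the triple $(a^\varphi,y^\varphi,z^\varphi)$. The words $t$ and $ct$ induce, respectively,

$$\tau=(y,\ z^{-1}az,\ z),\qquad \delta=\gamma\tau=(a^{-1},\ y^{-1}z^{-1},\ y).$$

Let $\Gamma$ be the group generated by $\tau$ and $\delta$. The automorphism $\delta$ sends $a$ to $a^{-1}$ and permutes $z,\ y,\ y^{-1}z^{-1}$ cyclically. Therefore $\delta^6=1$.

**Definition 1.** A *program* is a word

$$ct^{k_1}ct^{k_2}\cdots ct^{k_n},\qquad n\ge1,\quad k_i\ge0,\quad k_n=1.$$

A program is *plain* if it is a product of the words $ct$, $cct$ and $cttct$.

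**Lemma 1.** *Every element of $\Gamma$ is induced by a plain program.*

*Proof.* The three words induce $\delta$, $\delta\tau^{-1}\delta$ and $\delta\tau\delta$. Since $\delta^6=1$, their non-empty products include words inducing $1$, $\delta^{\pm1}$ and $\tau^{\pm1}$. ∎

## 1.2. Automorphisms that multiply the letter $a$

Let $L$ be the subgroup of $K$ generated by $y,z$. It is also freely generated by $z,b$. For $p,q\in L$ put

$$\lambda(p,q)=(paq,\ y,\ z).$$

Then $\lambda(p,q)\lambda(p',q')=\lambda(pp',q'q)$. Consequently

$$N=\{\,p\in L:\lambda(p,1)\in\Gamma\,\}$$

is a subgroup of $L$.

**Lemma 2.** *The group $\Gamma$ contains the automorphisms*

$$\iota=(a^{-1},\ y,\ z),\qquad \rho=(a,\ y^{-1}z^{-1},\ y),$$

$$\varepsilon=(az^2,\ y,\ z^{-1}),\qquad \theta=(ayz^{-2}y,\ y,\ y^{-1}zy).$$

*Proof.* We have $\iota=\delta^3$, $\rho=\delta^4$ and $\rho^{-1}=(a,\ z,\ y^{-1}z^{-1})$. In general, $\varphi^{-1}\psi\varphi$ sends $v^\varphi$ to $(v^\psi)^\varphi$. We apply this rule four times.

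1. The automorphism $\alpha=\tau^{-1}\iota\tau$ sends $y$ to $y^{-1}$ and fixes $z^{-1}az$ and $z$. Hence $\alpha=(a,\ y^{-1},\ z)$.
2. The automorphism $\beta=\rho\alpha\rho^{-1}$ sends $z$ to $z^{-1}$ and fixes $a$ and $y^{-1}z^{-1}$. Hence $\beta=(a,\ z^2y,\ z^{-1})$.
3. The automorphism $\tau^{-1}\beta\tau$ fixes $y$, sends $z$ to $z^{-1}$, and sends $z^{-1}az$ to $zaz$. Hence it is $\varepsilon$.
4. Put $\kappa=\alpha\varepsilon=(az^2,\ y^{-1},\ z^{-1})$. Then $\kappa'=\rho^{-1}\kappa\rho$ sends $a$ to $ay^2$, $y$ to $y^{-1}$, and $y^{-1}z^{-1}$ to $zy$. Hence $\kappa'=(ay^2,\ y^{-1},\ y^{-1}z^{-1}y)$.

Finally, $\kappa\kappa'=\theta$. ∎

**Lemma 3.** *The subgroup $N$ is normal in $L$. In $L/N$, the element $b$ inverts $z^2$, and $z$ inverts $b^2$.*

*Proof.* The automorphisms $\varphi\in\Gamma$ with $L^\varphi=L$ and $a^\varphi\in aL$ form a group containing $\rho$ and $\theta$. For each of them,

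$$\varphi^{-1}\lambda(p,1)\varphi=\lambda(p^\varphi,1),$$

and so $N^\varphi=N$. On $L$, the automorphism $\theta$ is conjugation by $y$, and $\rho\theta\rho^{-1}$ is conjugation by $z$. Thus $N$ is normal in $L$.

On the whole of $K$, the automorphism $\tau^2$ is conjugation by $z$. Hence $\rho^{-1}\tau^{-2}\rho$ is the map $v\mapsto yvy^{-1}$, and $\Gamma$ contains

$$\mu=\theta\rho^{-1}\tau^{-2}\rho=\lambda(y,\ yz^{-2}).$$

Since $\iota\lambda(p,q)\iota=\lambda(q^{-1},p^{-1})$, we obtain

$$\mu\cdot\iota\mu\iota=\lambda(y,\ yz^{-2})\,\lambda(z^2y^{-1},\ y^{-1})=\lambda(yz^2y^{-1},\ z^{-2}).$$

Also $\iota\varepsilon=(z^{-2}a^{-1},\ y,\ z^{-1})$, so that $(\iota\varepsilon)^2=\lambda(z^2,z^2)$. Multiplying gives

$$\mu\iota\mu\iota\,(\iota\varepsilon)^2=\lambda(yz^2y^{-1}z^2,\ 1).$$

Therefore $yz^2y^{-1}z^2\in N$. So $y$ inverts $z^2$ modulo $N$, and then so does $b=zy$.

The automorphism $\rho^{-1}$ preserves $N$, sends $y$ to $z$, and sends $z$ to $b^{-1}$. Hence $zb^{-2}z^{-1}b^{-2}\in N$, which is the remaining assertion. ∎

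**Definition 2.** A *positive word* is a product, possibly empty, of the words $a$, $b$, $z$. We regard it both as an element of $K$ and as a word in the letters $a,t$.

**Theorem 1.** *For every countable group $G_0$ there are a group $G\supseteq G_0$ and a homomorphism $\pi:L\to G$ such that every element of $G$ is the image of a positive word lying in $N$.*

*Proof.* By Theorem B, there are a group $G\supseteq G_0$ and a surjection $\pi:L\to G$ with $\pi(z)^3=\pi(b)^3=1$. By Lemma 3, the elements

$$b^3z^2b^{-3}z^2,\qquad z^3b^2z^{-3}b^2$$

belong to $N$. Their images are $\pi(z)$ and $\pi(b)$. Thus $\pi(N)=G$.

It remains to remove inverse letters. Put $p=z^3$ and $q=b^3$. Modulo $N$, each of these inverts the square of the other. Hence, in $L/N$,

$$(pq)^2(qp)^2=pqp\,q^2\,pqp=p\,(qp^2q^{-1})\,p=1.$$

So the positive word $(pq)^2(qp)^2$ lies in the normal subgroup $N\cap\ker\pi$ of $L$. It contains both $z$ and $b$. Its cyclic permutations therefore express $z^{-1}$ and $b^{-1}$ as products of $z$ and $b$ modulo $N\cap\ker\pi$.

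Substituting these expressions into any element of $N$ gives a positive word in $N$ with the same image under $\pi$. ∎

# Chapter 2. The identity problem in the semigroup $\Pi$

## 2.1. Moving words through a program

Every word of $\Pi$ can be written uniquely as $X_0cX_1c\cdots cX_n$, where the $X_i$ are words in $a,t$, possibly empty. We call the $X_i$ its *gaps*.

**Definition 3.** A *move* at an occurrence of $c$ is an application of one of the relations (2) at that occurrence. Three of the moves are named in the table.

| Name | Transformation | Effect on the left gap | Effect on the right gap |
|---|---|---|---|
| $z$ | $ttc\to ca$ | erase a final $tt$ | prefix $a$ |
| $b$ | $tatctt\to c$ | erase a final $tat$ | erase an initial $tt$ |
| $a$ | $acta\to ct$ | erase a final $a$ | replace an initial $ta$ by $t$ |

The reverse transformations are named $z^{-1}$, $b^{-1}$, $a^{-1}$.

A move consists of two *halves*, one in each adjacent gap, and is possible exactly when both halves are possible. In the group $F$, the move $s$ multiplies the left gap on the right by $s^{-1}$, and multiplies the right gap on the left by $s^\gamma$.

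The move $b^{-1}$ is always possible, and a move $b$ made directly after it restores both gaps. We call these two successive moves an *idle pair*.

**Lemma 4.** *Take a freely reduced word in either of the bases $\{z,a,tat\}$ and $\{z,a,tat^{-1}\}$. When it is rewritten in $a,t$ and freely reduced, no letter $a^{\pm1}$ cancels.*

*Proof.* Two successive letters $a^{\pm1}$ are separated by a power of $t$. If they come from different basis elements, its exponent is odd. If they come from the same basis element with opposite signs, the power is $z^m$, and $m\ne0$ because the given word is reduced. ∎

For the next two lemmas, fix a program $Q=ct^{k_1}\cdots ct^{k_n}$ and positive words $v,w$ such that $v^Q=w$ in $K$.

Let $S_1=v$. For $1\le i\le n$, let $S_{i+1}$ be the reduced word in $z,b,a$ determined by the equality in $F$

$$S_i^\gamma\,t^{k_i}=t^{k_i}S_{i+1}. \tag{5}$$

Then $S_{n+1}=w$.

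**Definition 4.** The *short list* of the $i$-th letter $c$ is the sequence of moves named by the letters of $S_i$, read from right to left. Its *full list* is obtained by inserting

- a move $b^{-1}$ at the beginning, and directly after each move $z^{\pm1}$ or $a^{\pm1}$;
- a move $b$ at the end, and directly before each move $z^{\pm1}$ or $a^{\pm1}$.

The moves $z^{\pm1},a^{\pm1}$ cut the short list into runs of moves $b^{\pm1}$, possibly empty. All moves in one run are equal, since $S_i$ is reduced. Each run acquires $b^{-1}$ in front and $b$ behind. It follows that the full list is the short list with some idle pairs inserted. These pairs lend a word $tt$ to the gap on the right.

**Lemma 5.** *Let $1\le i<n$. The full lists of the $i$-th and $(i+1)$-th letters $c$ can be interleaved so that their halves in the gap between these letters, applied successively to $t^{k_i}$, are all possible and return this gap to $t^{k_i}$.*

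*Proof.* We call the two letters $c$ left and right. It suffices to interleave the full list of the left letter with the short list of the right letter. The idle pairs of the right letter can afterwards be inserted, each as two consecutive moves.

Put $k=k_i$, $S=S_i^\gamma$ and $S'=S_{i+1}$. By (4), applying $\gamma$ letter by letter presents $S$ as a reduced word in the basis $\{z,a,tat^{-1}\}$.

Call a move *principal* if it changes the number of letters $a$ in our gap. The principal moves are $z^{\pm1},a^{\pm1}$ for the left letter, and $b^{\pm1},a^{\pm1}$ for the right letter. By Lemma 4, the principal moves of either list correspond, in order, to the occurrences of $a^{\pm1}$ in the reduced form of $St^k=t^kS'$, read from right to left.

Fix one such occurrence $a^e$, where $e=\pm1$. It comes from a basis letter $(t^pat^{-p})^e$ of $S$ and a basis letter $(t^qat^q)^e$ of $S'$, with $p,q\in\{0,1\}$. Let $T$ and $T'$ be the parts of $S$ and $S'$ to the right of these basis letters. Comparing what stands to the right of $a^e$ gives $t^{-p}Tt^k=t^{eq}T'$, that is,

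$$Tt^k(T')^{-1}=t^{p+eq}. \tag{6}$$

To this occurrence we attach a *block* of four moves: the two principal moves, and the moves $b$ and $b^{-1}$ inserted directly before and after the left one.

The moves that precede the block in the two lists are those recorded by $T$ and $T'$, together with inserted moves in which $b^{-1}$ occurs once more than $b$. By (6), they give the gap the value $t^{p+eq+2}$ in $F$.

If $e=1$, order the block as follows: $b$, the left principal move, $b^{-1}$, the right principal move. The gap passes through the words

$$t^{p+q+2}\ \to\ t^{p+q}\ \to\ t^pat^q\ \to\ t^{p+2}at^q\ \to\ t^{p-q+2}. \tag{7}$$

All four halves are possible.

If $e=-1$, use the order: the right principal move, $b$, the left principal move, $b^{-1}$. The gap then passes through (7) backwards.

The remaining moves lie in stretches before, between and after the blocks; if there are no blocks, there is one stretch. Each of these moves adds or erases a word $tt$ in our gap. At both ends of every stretch, the value of the gap in $F$ is a non-negative power of $t$. This follows from (7), and from the fact that the initial and final values are $t^k$ by (5).

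Within a stretch, each of the two lists has all its adding moves before all its erasing moves. Indeed, its moves there are all equal, except for the $b^{-1}$ that opens the left list and the $b$ that closes it. We may therefore perform first the adding moves of both lists, and then the erasing moves. The exponent never becomes negative, so all these halves are possible. ∎

**Lemma 6.** *The left halves of the full list of the first letter $c$ can be applied successively to $v$, and leave the empty word. The right halves of the full list of the last letter $c$ can be applied successively to $t$, and leave $tw$.*

*Proof.* Idle pairs are always possible and change nothing, so we consider the short lists.

Since $S_1=v$ is positive, the first list erases the factors of $v$ from right to left.

For the last list, (5) gives $S_n^\gamma=twt^{-1}$. This word is obtained from $w$ by the substitution

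$$z\mapsto z,\qquad b\mapsto z\cdot a,\qquad a\mapsto tat^{-1},$$

and it is reduced in the basis $\{z,a,tat^{-1}\}$, as no inverse of a basis element occurs. Suppose that the gap is $tw'$, where $w'$ is a product of final factors of $w$. According as the preceding factor is $z$, $b$ or $a$, the next moves give

$$tw'\to tt\,tw'=tzw',\qquad tw'\to atw'\to ttatw'=tbw',\qquad tw'\to taw'.$$

All of these are possible. By induction the gap ends as $tw$. ∎

**Theorem 2.** *Let $Q$ be a program, and let $v,w$ be positive words with $v^Q=w$ in $K$. Then $vQ=Qw$ in $\Pi$.*

*Proof.* We first merge all the full lists into one sequence that agrees with each of the interleavings in Lemma 5. Suppose that the first $i$ lists have been merged. The moves of the next list have prescribed positions only relative to one another and to the moves of the $i$-th list. They can therefore be inserted into the sequence already constructed.

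Apply the resulting sequence to $vQ$. A gap is affected only by moves at the letters $c$ adjacent to it. By Lemmas 5 and 6, both halves of every move are possible when its turn comes. The final gaps are the empty word, $t^{k_1},\dots,t^{k_{n-1}}$ and $tw$. Thus the final word is $Qw$. ∎

## 2.2. Unsolvability of the identity problem

Let $G_0$ be a finitely presented group. After adjoining a letter for the inverse of each generator, we may present it as a monoid with generators $g_1,\dots,g_m$ and relations

$$r_1=1,\quad\dots,\quad r_\ell=1. \tag{8}$$

Take $G$ and $\pi$ from Theorem 1, and choose positive words $w_j\in N$ with $\pi(w_j)=g_j$. For a word $U$ in $g_1,\dots,g_m$, let $\widehat U$ be the result of replacing each $g_j$ by $w_j$. Put $R_i=\widehat{r_i}$ for $1\le i\le\ell$, and let $R_0$ and $R_{\ell+1}$ be empty. Every $R_i$ is a positive word in $N\cap\ker\pi$.

Let $P_0$ be the empty word, and define

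$$P_i=P_{i-1}\,ccct\,Q_i\qquad(i=1,\dots,\ell+1),$$

where the plain program $Q_i$ is chosen so that $P_i$ induces $\lambda(R_i^{-1},1)$. Lemma 1 permits this choice, since $R_i\in N$ and $ccct$ induces an element of $\Gamma$. In $K$ we then have

$$(R_ia)^{P_i}=a\qquad(0\le i\le\ell). \tag{9}$$

Put $P=P_{\ell+1}$. This program induces the identity automorphism. For $0\le i\le\ell$, it begins with $P_i\,ccc$.

**Lemma 7.** *If $U=V$ in $G_0$, then $\widehat UP=\widehat VP$ in $\Pi$.*

*Proof.* Let $1\le i\le\ell$, and write $P$ as $P_i\,ccc\,Y$. In $\Pi$ we have

$$R_iP=R_iaP=P_i\,a\,ccc\,Y=P.$$

The first equality uses (3) at the beginning of $P$. The second uses (9) and Theorem 2. The third uses (3) again.

By Theorem 2, $P$ commutes in $\Pi$ with every positive word. Hence, for any words $U_1,U_2$ in $g_1,\dots,g_m$,

$$\widehat U_1R_i\widehat U_2P=\widehat U_1R_iP\widehat U_2=\widehat U_1P\widehat U_2=\widehat U_1\widehat U_2P.$$

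Thus each application of a relation (8) can be reproduced in $\Pi$. ∎

**Definition 5.** The *type* of a word $X_0cX_1c\cdots cX_n$ is the sequence of the parities of the numbers of letters $t$ in its gaps $X_0,\dots,X_n$.

All four relations of $\Pi$ preserve the type. Moreover, two words of the same type have the same image in $H/K$, because each gap is congruent modulo $K$ to $1$ or to $t$, according to its parity.

**Lemma 8.** *Suppose that a word $A\,ccc\,B$ has the same type as $P$. Then $A$ has the same type as $P_i$ for some $i$ with $0\le i\le\ell$.*

*Proof.* The two gaps inside the displayed $ccc$ are empty. Hence the corresponding consecutive exponents $k_j,k_{j+1}$ of the program $P$ are both even.

Now $P$ is a product of the words $ct$, $cct$, $cttct$ and $ccct$. Their sequences of exponents are

$$(1),\qquad(0,1),\qquad(2,1),\qquad(0,0,1).$$

So two consecutive even exponents occur only at the start of a factor $ccct$. These factors are the ones that follow the prefixes $P_0,\dots,P_\ell$. ∎

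**Lemma 9.** *If $\widehat UP=\widehat VP$ in $\Pi$, then $U=V$ in $G_0$.*

*Proof.* Since $K$ is free on $a,y,z$, we may extend $\pi$ to $K$ by putting $\pi(a)=1$. Let $J$ be the kernel of this extension. It is a normal subgroup of $K$.

Take a sequence of applications of (2) and (3) leading from $\widehat UP$ to $\widehat VP$. All its words have the same type as $P$. We claim that $W(W')^{-1}\in J$, in the group $H$, for any two neighbouring words $W,W'$ of the sequence.

If the relation applied is one of (2), then $W=W'$ in $H$.

Otherwise, after interchanging $W$ and $W'$ if necessary, $W$ is $A\,accc\,B$ and $W'$ is $A\,ccc\,B$. By Lemma 8, $A$ has the same type as some $P_i$ with $0\le i\le\ell$. Hence $A=hP_i$ in $H$ for some $h\in K$. By (9),

$$W(W')^{-1}=AaA^{-1}=hP_i\,a\,P_i^{-1}h^{-1}=h\,R_ia\,h^{-1}.$$

This lies in $J$, because $\pi(R_ia)=1$. The claim is proved.

Multiplying along the sequence, we find that $\widehat U\widehat V^{-1}\in J$. Therefore $\pi(\widehat U)=\pi(\widehat V)$, so $U=V$ in $G$, and hence in its subgroup $G_0$. ∎

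Lemmas 7 and 9 together give the following theorem.

**Theorem 3.** *Let $G_0$ be a finitely presented group, given as a monoid by generators $g_1,\dots,g_m$ and relations (8). There are words $w_1,\dots,w_m$ and $P$ in the letters $a,c,t$ such that, for all words $U,V$ in $g_1,\dots,g_m$,*

$$U=V\ \text{ in }G_0\quad\Longleftrightarrow\quad U(w_1,\dots,w_m)\,P=V(w_1,\dots,w_m)\,P\ \text{ in }\Pi.$$

**Theorem 4.** *The identity problem is unsolvable in the semigroup*

$$\langle\,a,c,t\mid ttc=ca,\ \ tatctt=c,\ \ acta=ct,\ \ accc=ccc\,\rangle,$$

*whose relations have total length $5+7+6+7=25$. There is even a fixed word $P$ such that no algorithm recognises the words equal to $P$.*

*Proof.* Apply Theorem 3 to a group $G_0$ given by Theorem C, with $V$ empty. The words $w_1,\dots,w_m$ and $P$ are fixed, so $\widehat UP$ is computable from $U$. An algorithm recognising the words equal to $P$ would therefore decide whether $U=1$ in $G_0$, which is impossible. ∎

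## Bibliography

1. W. W. Boone, *The word problem*, Ann. of Math. 70 (1959), 207–265.
2. F. Levin, *Factor groups of the modular group*, J. London Math. Soc. 43 (1968), 195–203.
3. R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.
4. G. S. Makanin, *On the identity problem in finitely defined semigroups*, Dokl. Akad. Nauk SSSR 171 (1966), 285–287.
5. A. A. Markov, *On the impossibility of certain algorithms in the theory of associative systems*, Dokl. Akad. Nauk SSSR 55 (1947).
6. Yu. V. Matiyasevich, *Simple examples of undecidable associative calculi*, Dokl. Akad. Nauk SSSR 173 (1967), 1264–1266.
7. P. S. Novikov, *On the algorithmic unsolvability of the word problem in group theory*, Trudy Mat. Inst. Steklov 44 (1955).
8. C.-F. Nyberg-Brodda, *The word problem for one-relation monoids: a survey*, Semigroup Forum 103 (2021), 297–355; section numbers refer to arXiv:2105.02853.
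9. C.-F. Nyberg-Brodda, *G. S. Tseytin's seven-relation semigroup with undecidable word problem*, arXiv:2401.11757 (2024).
10. E. L. Post, *Recursive unsolvability of a problem of Thue*, J. Symbolic Logic 12 (1947), 1–11.
11. D. Scott, *A short recursively unsolvable problem* (abstract), J. Symbolic Logic 21 (1956), 111–112.
12. G. S. Tseitin, *An associative calculus with an unsolvable equivalence problem*, Trudy Mat. Inst. Steklov 52 (1958), 172–189.
13. *Undecidability in two-relator presentations and four-manifolds*, preprint, arXiv:2612.23192 (2026).
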